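# Proof of the Field-Induced Potts Phase and Its Low-Temperature Boundaries in the Frustrated XY Model on a Stacked Triangular Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

The low-temperature phase diagram of ferromagnetically stacked, antiferromagnetic triangular xy layers in a magnetic field is established rigorously for every ratio of the couplings. The collinear 3-state (Potts) phase, which is seen in simulations but missed by molecular-field theory, is proved to exist, with exactly three periodic pure states and exponentially decaying correlations. Its two boundaries and the saturation boundary are obtained exactly to first order in $T$, together with the transverse order parameter next to each. The width of the Potts phase is $12gT+o(T)$, where $g$ is a near-neighbor lattice Green function. The order of the Potts transition near $T_N$ is not determined here.

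---

Most of what is known about frustrated antiferromagnets at nonzero temperature rests on simulations and approximate theories. For the xy model on a ferromagnetically stacked triangular lattice, Plumer, Mailhot and Caillé [1] found by Monte Carlo methods that an in-plane field produces three ordered phases besides the paramagnet 1. These are an elliptical phase 7, a collinear phase 6 with 3-state Potts symmetry, and a linearly polarized phase 9. Their data indicated a weakly first-order 1-6 transition and possible tricriticality at zero field. The other boundaries were examined by finite-size scaling in Ref. [2], and larger simulations have since favored a first-order transition at zero field [3]. Phase 6 itself has remained without a firm foundation. At $T=0$ it is confined to a single value of the field, and in molecular-field theory it is absent [4].

The mechanism is understood from work on the unstacked model by Lee *et al.* [5], Kawamura [6] and Korshunov [7]: thermal fluctuations select among degenerate ground states. Selection of this kind was proved for other models by Biskup, Chayes, Kivelson and Nussinov [8]. Their method shows that the spins lie near a selected state. It cannot distinguish a collinear phase from a slightly canted one, for which one must show that the soft modes acquire the mass predicted by perturbation theory [9]. It also uses rectangular chessboard estimates, whose second family of mirrors would here cut antiferromagnetic bonds. The present work overcomes both difficulties. We know of no earlier proof of any of the three ordered phases of this model.

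With $J_\perp=1$, $J_\parallel=-K<0$ and $\beta=1/T$, the Hamiltonian for planar unit spins is

$$\mathcal H=-K\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j+\sum_{\langle kl\rangle}{\bf S}_k\cdot{\bf S}_l-H\sum_iS_i^x, \tag{1}$$

where the first sum is along the $c$ axis and the second is in the basal planes. Up to a constant, the exchange energy is $\frac12({\bf S},A{\bf S})$, with

$$(\psi,A\psi)=\tfrac12\sum_t\psi_t^2+K\sum_e(\nabla_e\psi)^2. \tag{2}$$

Here $\psi_t$ is the sum over the corners of an elementary triangle $t$, and $e$ runs over $c$-axis bonds. The Fourier transform

$$A({\bf k})=3+2[\cos k_1+\cos k_2+\cos(k_1-k_2)]+2K(1-\cos k_3)$$

vanishes only at $\pm{\bf Q}=\pm(2\pi/3,-2\pi/3,0)$. The corresponding *zero modes* take values $\psi_1,\psi_2,\psi_3$, with zero sum, on the three sublattices. Let $G_{ij}$ be the kernel of $A^{-1}$, and put

$$G=\int\frac{d^3k}{(2\pi)^3}\frac1{A({\bf k})},\qquad g=-\int\frac{d^3k}{(2\pi)^3}\frac{\cos k_1}{A({\bf k})}.$$

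We have $g>0$, because the sum of the three basal cosines has mean zero and $1/A$ decreases with it. Define

$$H_{67}=3-(\tfrac32G+9g)T,\qquad H_{69}=3-(\tfrac32G-3g)T,\qquad H_{19}=9-(\tfrac92G+9g)T. \tag{3}$$

A *state* will mean any infinite-volume Gibbs measure that is periodic, with arbitrary period. Its transverse order parameter is given by

$$m_\perp^2=\lim_{N\to\infty}2\Big\langle\Big|N^{-1}\sum_jS_j^ye^{i{\bf Q}\cdot{\bf r}_j}\Big|^2\Big\rangle .$$

With $h=H/3\le3$, the ground states are the sublattice triples satisfying ${\bf S}_1+{\bf S}_2+{\bf S}_3=h\hat{\bf x}$. For $0<h<1$, six of them have one spin equal to $-\hat{\bf x}$; these are the Y triples of phase 7. For $1<h<3$, six have two equal spins; these are the V triples of phase 9. The Y and V triples, and their collinear limits at $h=1$ and $h=3$, will be called *selected*.

**Theorem.** *Fix $K>0$. There is a constant $C$ such that, for every $\epsilon>0$ and all sufficiently small $T$, the following hold.*

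*(a) If $H_{67}+\epsilon T\le H\le H_{69}-\epsilon T$, the states are exactly the mixtures of three states related by translation. In each of the three, $\langle S_i^y\rangle=0$, and $\langle S^x_i\rangle$ is within $\epsilon$ of $+1$ on two sublattices and of $-1$ on the third. Covariances of bounded local observables decay exponentially, with correlation length at most $C/T^2$. If $H_{19}+\epsilon T\le H\le9+T/\epsilon$, there is exactly one state, and it has the same decay.*

*(b) If $CT\le H\le H_{67}-\epsilon T$ or $H_{69}+\epsilon T\le H\le H_{19}-\epsilon T$, then $m_\perp>0$ in every state. Within $T/\epsilon$ of the respective boundaries, up to $o(T)$,*

$$m_\perp^2=\tfrac29(H_{67}-H),\qquad m_\perp^2=\tfrac23(H-H_{69}),\qquad m_\perp^2=\tfrac29(H_{19}-H). \tag{4}$$

*(c) If $\epsilon\le H\le9-\epsilon$ and $|H-3|\ge\epsilon$, every state is a mixture of states whose magnetizations are within $\epsilon$ of a selected triple. All six triples occur.*

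The coefficients in (3) and (4) come from a Landau function with no adjustable parameters. Let $H=H_0+\lambda T$, where either $H_0=3$ and $\sigma=(1,1,-1)$ on the three sublattices, or $H_0=9$ and $\sigma=(1,1,1)$. In both cases $(A\sigma)_i=H_0$. Near the configuration $\sigma_i\hat{\bf x}$, write

$$S^y_i=\sqrt T\phi_i,\qquad S_i^x=\sigma_i(1-Tv_i),\qquad v_i=v(\phi_i)=\big(1-\sqrt{1-T\phi_i^2}\big)/T .$$

Including the Jacobian, and omitting a constant, the exact action is

$$\tfrac12(\phi,A\phi)+\tfrac T2(\sigma v,A\sigma v)+\lambda T\sum_i\sigma_iv_i+\tfrac12\sum_i\ln(1-T\phi_i^2). \tag{5}$$

Its term of order $T$ is $TV$, with $V=\frac18(\sigma\phi^2,A\sigma\phi^2)+\frac12\sum_i(\lambda\sigma_i-1)\phi_i^2$.

Let $\bar W(\psi)$ be the mean of $V$ per site when $\phi$ is a zero mode $\psi$ plus a centered Gaussian field of covariance $G_{ij}$. Wick's theorem and $\sum_jA_{ij}G_{ij}=1$ give $\bar W=W+\text{const}$, where

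$$W=\tfrac98[\sigma\psi^2]^2+\tfrac12(\lambda+\tfrac12H_0G)[\sigma\psi^2]+\tfrac g2\sum_{\alpha<\alpha'}(\sigma_\alpha\psi_\alpha-\sigma_{\alpha'}\psi_{\alpha'})^2 \tag{6}$$

and $[\,\cdot\,]$ is the average over sublattices.

For $H_0=3$ this is

$$W=\tfrac12\psi_1^2\psi_2^2+g(\psi_1^2+\psi_2^2)-r\psi_1\psi_2,\qquad r=g+\tfrac12G+\tfrac13\lambda .$$

If $|r|<2g$, the only minimum is $\psi=0$, and it is nondegenerate. Otherwise the minima have $\psi_2=\operatorname{sgn}(r)\psi_1$ and $\psi_1^2=|r|-2g$. For $H_0=9$,

$$W=\tfrac98[\psi^2]^2+\tfrac12(\lambda+\tfrac92G+9g)[\psi^2].$$

Thus (3) gives the limits of stability of $\psi=0$, and (4) gives $T[\psi^2]$ at the minima. The rest of the paper proves that $W$ governs the actual Gibbs states.

By compactness it suffices to argue along sequences $T\to0$ on which $H\to H_*$ and, when $H-H_0=O(T)$, $\lambda$ converges. Constants $C,c>0$ are independent of $T$. A quantity is *negligible* if it is $O(e^{-\beta^c})$ for some $c>0$.

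Divide the lattice into *cells*, parallelepipeds whose side $L\simeq\beta^2$ is a multiple of 3. Each cell has 26 neighbors. A random set of cells is *rare* if it contains any $n$ given cells with probability at most $\eta^n$, with $\eta$ negligible. A local defect is rare if the set of cells where it occurs is rare. Finite unions and bounded thickenings of rare sets are rare. By the Peierls argument, the complement of a rare set almost surely has a unique infinite component, and for $n\ge0$

$$\Pr(\text{a given cell begins a path of diameter}\ge n\text{ avoiding this component})\le\eta'e^{-n}, \tag{7}$$

with $\eta'$ negligible.

The first tool is a chessboard estimate. Tile space by *blocks*, closed triangular prisms of integer side and height $B$ with edges along lattice lines. Reflections in their faces preserve the sublattices and generate a group acting simply transitively on blocks. A function $w$ of the spins in a reference block therefore has an image $w_b$ in each block $b$.

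A *weight* is the exponential of a bounded function, possibly multiplied by the constraint that the spins of each sublattice lie in a given arc. Let $z(w)$ be the limit of $\langle\prod_bw_b\rangle^{1/\#\text{blocks}}$ on growing tori.

**Lemma 1.** *In every state, for any finite set $X$ of blocks and any weights $w^{(b)}$,*

$$\Big\langle\prod_{b\in X}w_b^{(b)}\Big\rangle\le\prod_{b\in X}z(w^{(b)}).$$

For rectangular blocks, an estimate valid in all periodic states is due to Hadas and Peled [10]. The additional obstacle here is that a torus suited to one of the three vertical mirror families is not suited to the other two.

*Proof.* Suppose first that no arcs are imposed. For a periodic assignment of weights to blocks, let $p$ be the limit of $\ln\langle\prod_bw^{(b)}_b\rangle$ per block. It is independent of the shape of the torus.

Each family of parallel mirror planes passes through sites and cuts no bonds, so a suitable rectangular torus is reflection positive for that family. The chessboard estimate for one family [11] bounds $p$ by the average, over slabs, of its values for the patterns generated by reflecting a single slab. We may change the torus between applications.

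Using the horizontal family and one vertical family leaves patterns generated by a single row of blocks, $\dots w_1w_2w_3\dots$. In such a pattern a row along a second lattice direction reads $\dots w_1w_1w_2w_2w_3w_3\dots$, since every other face it crosses is a mirror of the first family. Alternating between the two families $n$ times produces uniform bands of width proportional to $2^n$, with unchanged frequencies of the weights. The band edges contribute $O(2^{-n})$. Hence $p$ is at most the block average of $\ln z(w^{(b)})$.

Now let $F$ be the product in the lemma and $z_X$ the claimed bound. Take translates $F_a$ on disjoint sets of blocks, along a sublattice of translations that preserves the state and belongs to the reflection group. In a box containing $n$ translates, every subset $I$ satisfies

$$\Big\langle\prod_{a\in I}F_a\Big\rangle\le e^{o(n)}z_X^{|I|}.$$

This follows by repeating the pattern periodically, since boundary conditions matter only at surface order. Summing over $I$ and using Jensen's inequality gives $\langle\ln(1+sF)\rangle\le\ln(1+sz_X)$ for $s>0$. Let $s\to0$.

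Finally, replace the indicator of each arc by its maximum with $\kappa>0$, and let $\kappa\to0$. Only single-site measures are affected, so the volume limit defining $z$ is uniform in $\kappa$. ∎

An infrared bound follows. Put $\phi=S^y/\sqrt T$. For $H>0$ and finitely supported sources $f$, every state satisfies

$$\Big\langle\exp\Big(\sum_tf_t\phi_t+\sum_ef_e\nabla_e\phi\Big)\Big\rangle\le\exp\Big(C(1+H^{-1})\sum f^2\Big). \tag{8}$$

For the bond sources alone this is Gaussian domination [12]. On a torus, completing the square inserts unitary shifts between positive layer-to-layer transfer operators, which cannot increase the trace. The argument with translates $F_a$ carries the bound to all states.

Next take $B=1$ and $w=\exp\{f(\phi_t+\phi_{t'})/2\}$, where $t,t'$ are the base and top of the prism. Its reflections add a transverse field $6f\sqrt T$. By rotational invariance this amounts to raising $H$ by at most $18f^2T/H$, so $z(w)\le e^{9f^2/H}$. Since $\phi_t-\phi_{t'}$ is a sum of bond gradients, Lemma 1 and the Schwarz inequality give (8).

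Applied to the functionals $(Au,\phi)$, Eq. (8) bounds the spectral measure $\nu$ of $\phi$ in the translation average of the state:

$$d\nu({\bf k})\le C(1+H^{-1})\,d^3k/A({\bf k}),\qquad{\bf k}\ne\pm{\bf Q}. \tag{9}$$

The total mass at $\pm{\bf Q}$ is $m_\perp^2/T$.

The selection of ground states is treated by the method of Ref. [8].

**Lemma 2.** *Let $0<H_*\le9$, $H\le9+O(T)$ and $\delta>0$. Triangles whose spins are not within $\delta$ of a triple selected at $H_*$ are rare.*

*Proof.* Up to a constant,

$$\mathcal H=\tfrac14\sum_t|{\bf S}_t-h\hat{\bf x}|^2+\tfrac K2\sum_e|\nabla_e{\bf S}|^2 .$$

Restricting all angles to within $\sqrt T$ of a ground state gives $Z\ge(c\sqrt T)^N$. Share each term equally among the unit prisms containing it, and let $E_b$ be the energy of a prism. Then $z(e^{\beta E_b/2})\le C\beta^{1/4}$, so prisms with $\beta E_b>\beta^{1/10}$ are rare. This step also holds for $H_*=0$, and it settles the case $H_*=9$.

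Consider a block with $B\simeq\beta^{1/20}$ that contains no such prism. Opposite corners of adjacent triangles differ by ${\bf S}_t-{\bf S}_{t'}$. Hence all its spins lie within $\Delta=C\beta^{-2/5}$ of one triple, which can be taken from a fixed net of $O(\Delta^{-3})$ triples with sum $h\hat{\bf x}+O(\Delta)$.

Impose this constraint on the whole torus and linearize the spins inside the squares. The error in $\beta\mathcal H$ is $O(N\beta\Delta^3)=o(N)$. The result is a nonnegative quadratic polynomial in the angles, with Hessian $A_{ij}c_{ij}$, where $c_{ij}$ are the cosines between spins of the triple.

Let $P=c_{12}c_{23}c_{31}$. Coplanarity gives $c_{12}^2+c_{23}^2+c_{31}^2=1+2P$. The determinant of the $3\times3$ Fourier block is therefore

$$a^3-a|\gamma|^2-2P\,(a|\gamma|^2-\operatorname{Re}\gamma^3),$$

where $a=3+2K(1-\cos k_3)$ and $\gamma$ is the sum of $e^{i{\bf k}\cdot{\bf d}}$ over three basal bond vectors at $120^\circ$. Since $|\gamma|\le3\le a$, the harmonic free energy $\Phi(P)$, one sixth of the mean logarithm of this determinant, is continuous and strictly decreasing.

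The constrained partition function is at most $(2\pi T)^{N/2}e^{-N(\Phi(P)-o(1))}$. To see this, add $\Delta$ to the diagonal of the Hessian, at cost $O(N\beta\Delta^3)$, and drop the constraint.

Conversely, $Z\ge(2\pi T)^{N/2}e^{-N(\Phi(P_{\rm sel})+o(1))}$, where $P_{\rm sel}$ belongs to a selected triple. For this, expand about that triple and add a fixed $\mu>0$ to the diagonal. By Šidák's inequality [13] the constraint has Gaussian probability $e^{-o(N)}$. Let $\mu\to0$ after $T\to0$.

It remains to maximize $P$ over ground states. As complex numbers, the three spins are the roots of $\xi^3-h\xi^2+h\omega\xi-\omega$, where $\omega$ is their product. Expressing $P$ in symmetric functions gives

$$8P=|h^2-2h\omega|^2-1 ,$$

so $\operatorname{Re}\omega$ must be minimized. At $\omega=-1$ the polynomial is $(\xi+1)(\xi^2-(1+h)\xi+1)$. This gives Y for $h\le1$ and is inadmissible for $h>1$. The set of roots is invariant under $\xi\to1/\bar\xi$, so simple roots stay on the unit circle when $\omega$ moves along it. For $h>1$ the minimum therefore requires a double root, which gives V.

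Triples of the net at distance at least $\delta/2$ from the selected ones thus have $z\le e^{-cB^3}$, and Lemma 1 applies. ∎

For small $\delta$, adjacent triangles close to different selected triples force a prism of high energy. So, outside a rare set, each cell and its neighbors are within $\delta$ of a single selected triple. The triple carried by the infinite component will be called the *type*. It is a tail variable, and conditioning on it again gives a state. In a state of definite type, by (7), a given spin deviates from that type by more than $\delta$ with negligible probability. Translations and $S^y\to-S^y$ act transitively on the types. This proves (c).

Near $H_0$ the free energy is needed to one further order. For a triangle $t$ let $\psi(t)\in\mathbb R^3$ list the corner values by sublattice. For a block, let $\psi_b$ be the mean of $\psi(t)$, projected on the zero modes. Triangles in the top and bottom faces have half weight, and $|b|=B^3/2$ is the number of sites per block.

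Across an edge, one component of $\psi(t)$ changes, by $\psi_{t'}-\psi_t$. The three-dimensional Sobolev and Poincaré inequalities on the graph of triangles therefore give

$$\Big(\sum_{t\subset b}|\psi(t)-\psi_b|^6\Big)^{1/3}\le CD_b(\psi),\qquad\sum_{t\subset b}|\psi(t)-\psi_b|^2\le CB^2D_b(\psi), \tag{10}$$

where $D_b$ is the part of (2) within $b$. The same holds for parallelepipeds.

**Lemma 3.** *Let $H=H_0+\lambda T$, $B\simeq\beta^{2/5}$ and $\epsilon>0$. Let $\mathcal E$ be the set of zero modes at distance at least $\epsilon$ from the minima of $W$. For $\delta$ small enough, blocks with all spins within $\delta$ of $\sigma_i\hat{\bf x}$ and with $\phi_b\in\mathcal E$ are rare.*

*Proof.* Normalize partition functions as in (5), and let $N^{-1}\ln Z_0$ be the Brillouin-zone mean of $-\frac12\ln(A/2\pi)$. We first show that

$$N^{-1}\ln(Z/Z_0)\ge-T(\min\bar W+o(1)). \tag{11}$$

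Continue the angle $\arcsin(\sqrt T\phi)$ beyond $\sqrt T|\phi|=\frac12$ as an increasing map of $\mathbb R$ onto $(-\pi,\pi)$, with the logarithm of its derivative growing at most linearly. The action then differs from $\frac12(\phi,A\phi)+TV$ by local terms. These are bounded by $T^2$ times a polynomial in $\phi$ inside the cutoff, and by a polynomial in $\phi$ and $\beta$ outside it. Apply Jensen's inequality with a Gaussian of covariance $(A+\mu)^{-1}$ centered at a minimum of $W$. Letting $N\to\infty$ and then $\mu\to0$ gives (11).

For the upper bound fix a large $M$. The indicator of the event is at most the weight $w$ consisting of the arc constraints times $\exp\{-TM|b|\operatorname{dist}(\phi_b,\mathcal E)^2\}$. Let $\tilde v$ be the $C^1$ function equal to $v$ for $|\phi|\le3\delta\sqrt\beta$ and affine beyond. By (5), the partition function with $w$ in every block satisfies

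$$Z_w\le\int_{\mathbb R^N}d\phi\;e^{-\frac12(\phi,A\phi)-F-Tq},$$

where $q=\frac12\sum_i(\lambda\sigma_i-1-C\delta^2)\phi_i^2$ and

$$F=\tfrac T2(\sigma\tilde v,A\sigma\tilde v)+TM\sum_b|b|\operatorname{dist}(\phi_b,\mathcal E)^2+TM^2\sum_i(|\phi_i|-\delta\sqrt\beta)_+^2 .$$

Split $\phi=\psi+\zeta$, where $\zeta$ is Gaussian with covariance $G^\mu=(A+\mu)^{-1}$ and expectation $\mathbb E$. The remaining field $\psi$, which is now arbitrary, has action $\frac12(\psi,A'\psi)$ with $A'=A+A^2/\mu$. Limits are taken at fixed $M$ in the order $N\to\infty$, $T\to0$, $\delta\to0$, $\mu\to0$.

Since $|\tilde v'|\le4\delta\sqrt\beta$, we have $|\nabla F|^2\le C\delta^2F$. For $\Lambda(s)=\ln\mathbb Ee^{-sF}$, the Gaussian logarithmic Sobolev inequality gives $s(1+sC\delta^2/\mu)\Lambda'\le\Lambda$. Integrating, as in Herbst's argument [14], yields $\Lambda(s)\le-s\,\mathbb EF/(1+sC\delta^2/\mu)$. The integral $\mathbb Ee^{-2Tq}$ is Gaussian. The Schwarz inequality then gives

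$$-\ln\mathbb Ee^{-F-Tq}\ge(1-o(1))\,\mathbb EF+T\,\mathbb Eq-C_\mu T^2(N+\|\psi\|^2). \tag{12}$$

To estimate $\mathbb EF$, put $a_{n,i}=\partial^n_{\psi_i}\mathbb E\tilde v(\psi_i+\zeta_i)$ and use the Hermite expansion

$$\mathbb E(\sigma\tilde v,A\sigma\tilde v)=\sum_{n\ge0}\frac1{n!}\sum_{ij}\sigma_i\sigma_jA_{ij}(G^\mu_{ij})^na_{n,i}a_{n,j}.$$

Every order is nonnegative by the Schur product theorem, so we keep only $n\le2$. By (2), half the $n=0$ term is at least $\frac92\sum_b|b|X_b^2$, where $X_b$ is the block mean of $\sigma a_0$. Bound $X_b^2$ below by $\max_{|y|\le M}(2yX_b-y^2)$, which has Lipschitz constant $2M$.

If $|\psi_i|\le2\delta\sqrt\beta$, then

$$a_{0,i}=\tfrac12(\psi_i^2+G)+o(1)(1+\psi_i^2),\qquad a_{1,i}=\psi_i+o(1)(1+|\psi_i|),\qquad a_{2,i}=1+o(1).$$

Using these values at the other sites as well changes our bound by at most $CMT\sum'\psi_i^2$, summed over those sites. For large $M$ this is absorbed by the last term of $F$, whose mean is at least $\frac14M^2T\sum'\psi_i^2$. Also $\mathbb E\operatorname{dist}(\phi_b,\mathcal E)^2\ge\frac12\operatorname{dist}(\psi_b,\mathcal E)^2-C/(\mu|b|)$.

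What remains are the quadratic expressions that led to (6). Replace $\psi(t)$ by $\psi_b$ in them, and estimate the cross terms with the Schwarz inequality. The right side of (12) is then at least

$$T\sum_b|b|\,W_M(\psi_b)-\frac TM(N+\|\psi\|^2)-TC_MY(\psi),\qquad Y=\sum_b\sum_{t\subset b}|\psi(t)-\psi_b|^2 . \tag{13}$$

Here $W_M$ is obtained from $\bar W$ by truncating as above its term $\frac92X^2$, with $X=\frac12[\sigma(\psi^2+G)]$, and adding $\frac12M\operatorname{dist}(\psi,\mathcal E)^2$.

The explicit forms of $W$ show that $W_M$ grows at least quadratically once $M$ is large. It increases with $M$, to $\bar W$ on $\mathcal E$ and to $\infty$ elsewhere. Since $\|\psi\|^2\le C\sum_b|b||\psi_b|^2+CY$, expression (13) is at least

$$TN(\inf_{\mathcal E}\bar W-\epsilon_M)+\frac TM\|\psi\|^2-TC_M'Y(\psi),$$

with $\epsilon_M\to0$ as $M\to\infty$.

It remains to integrate over $\psi$. The form $Y$ is unchanged by adding a zero mode, and the two zero modes contribute nothing per site. On their complement, $A'^{-1/2}YA'^{-1/2}$ has norm at most $CB^2\ll\beta$, by (10). Its trace is at most $C\operatorname{Tr}A'^{-1}$, which per site tends to $C(G-G^\mu_{ii})=o(1)$. The term $Y$ therefore contributes $o(1)TN$ to $\ln Z_w$.

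As $\inf_{\mathcal E}\bar W>\min\bar W$, comparison with (11) for large $M$ gives $z(w)\le e^{-cTB^3}$. This is negligible, and Lemma 1 applies. ∎

Part (b) now follows. For bounded $\lambda$, Lemmas 2 and 3 and the bound $|\phi|\le\sqrt\beta$ show that $\langle[\phi_b^2]\rangle$ tends, in every state, to the value of $[\psi^2]$ at the minima of $W$. On the other hand,

$$[\phi_b^2]=2\Big|\sum_j\pi_je^{i{\bf Q}\cdot{\bf r}_j}\phi_j\Big|^2,$$

where $\pi_j$ are the averaging weights of the block. In the translation-averaged state, the atoms of $\nu$ at $\pm{\bf Q}$ contribute exactly $m_\perp^2/T$. The rest tends to zero by (9), since $\sum_j\pi_j=1$ and $\sum_j\pi_j^2\to0$. This proves (4).

For the remaining fields we show that the site average of $\langle(S_i^y)^2\rangle$ is at least $c\operatorname{dist}(H,\{3,9\})-T$ for $0\le H\le9$. If $H_*\ne3,9$, this follows from the first step of Lemma 2, since three spins $\pm\hat{\bf x}$ cannot sum to $H_*\hat{\bf x}/3$.

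If $H_*=H_0$, take a state of type $\sigma$. Let $\partial$ rotate each spin in a large box at the rate $\sigma_i\psi_i$, with $\psi$ a zero mode. Integration by parts gives $\langle\partial^2\mathcal H\rangle=\beta\langle(\partial\mathcal H)^2\rangle\ge0$. Per site, $\partial^2\mathcal H$ equals $(H-H_0)[\sigma\psi^2]$, with an error at most $C$ times the average of $1-\sigma_iS_i^x$. Except with negligible probability, $1-\sigma_iS^x_i\le(S_i^y)^2$. Choosing $\psi$ so that $(H-H_0)[\sigma\psi^2]<0$ proves the claim.

Integrating (9) now gives

$$m_\perp^2\ge c\operatorname{dist}(H,\{3,9\})-C(1+H^{-1})T ,$$

which together with (4) proves (b).

For part (a), assume that $\psi=0$ is the nondegenerate minimum of $W$. Choose a multiple of three $\ell\simeq\beta^{1/10}$, and take $L$ to be a multiple of $\ell^2$. Divide each cell into *large boxes* of side $\ell^2$, and these into *small boxes* of side $\ell$.

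Write ${\bf S}_i=\sigma_i(\cos\vartheta_i,\sin\vartheta_i)$ and $\chi_i=\sigma_i\vartheta_i/\sqrt T$. Fix a small $\epsilon>0$. A cell is *good* if $\chi_i^2\le\ell$ throughout it and, in each of its small boxes, the three sublattice means of $\chi$ have modulus at most $\epsilon$. These constraints are convex, and each involves only one small box.

Call a cell *exceptional* unless it and its neighbors are within $\delta$ of a single selected triple and it is good relative to that triple. Exceptional cells are rare. Indeed, by Lemma 3 we may assume $|\phi_b|\le\epsilon/4$. By the first inequality in (10), the deviation of $\phi_i$ from the zero mode of its block is a functional of the form in (8), with sources in that block and $\sum f^2\le C$. Its sublattice mean over a small box has $\sum f^2\le C/\ell$, by Hölder's inequality. Sources belonging to different cells have bounded overlap. So (8) bounds the probability of $n$ given violations in different cells by $(Ce^{-c\epsilon^2\ell})^n$. Finally, $\chi-\phi=O(T\ell^{3/2})$ when $\phi^2\le\ell$.

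**Lemma 4.** *Let $\Omega$ be a cell, and let $R\supset\Omega$ be a union of some of the 27 cells centered on it. Consider the Gibbs measure in $R$, conditioned on all its cells being good. Take two boundary conditions that satisfy $\chi_i^2\le\ell$ and agree within the 27 cells. If $\epsilon$ is small enough, the two marginals on $\Omega$ differ negligibly in total variation.*

*Proof.* We use a common-noise coupling, as in Ref. [15]. The action is not convex here, and the main task is to show that it is convex along the segment joining the two coupled configurations, with high probability.

Let $\mathcal S,\mathcal S'$ be the two actions in the variables $\chi$, and let $\mathcal S^0=\frac12(\chi,A\chi)$ with zero boundary values. Run the three Langevin diffusions $\chi,\chi',\chi^0$ with the same noise and with normal reflection at the boundary of the convex set of good configurations [16]. Time averaging gives a jointly stationary process whose marginals are the three conditioned measures.

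Let $d$ be the difference of two of the processes, extended by zero outside $R$. Let $\rho=e^{-\kappa n}$, where $n$ is the distance from a chosen region, counted in small boxes. Since $\rho$ is constant on the support of each constraint, reflections cannot increase $\|\rho d\|$. Hence

$$\tfrac12\partial_t\|\rho d\|^2\le-(\rho^2d,\text{difference of the two gradients}). \tag{14}$$

For any symmetric near-neighbor matrix $\mathcal M$ with bounded entries, we also have

$$(\rho^2d,\mathcal Md)=(\rho d,\mathcal M\rho d)+\tfrac12\sum_{ij}\mathcal M_{ij}(\rho_i-\rho_j)^2d_id_j\ge(\rho d,\mathcal M\rho d)-C\kappa^2\|\rho d\|^2 . \tag{15}$$

Call a large box *deep* if it is farther than $\ell^3$ from the complement of $R$. Call a configuration *thermal* if, in every deep box, the mean of $\chi_i^2$ on each sublattice is $G+O(\epsilon)$ and the mean of $\chi_i\chi_j$ over the basal bonds joining each pair of sublattices is $-g+O(\epsilon)$.

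The field $\chi^0$ is thermal except with negligible probability. Before conditioning, its covariance is bounded by $G_{ij}$ as a quadratic form, and converges to it far from the boundary. The norm of $G_{ij}$ restricted to a box of side $s$ is at most $Cs^2$. Thus the small-box means have variance at most $C/\ell$, and the conditioning has a negligible effect. The relevant root-mean-square values of $\chi^0_i$ and $\chi^0_i+\chi^0_j$ in a large box are $C/\ell$-Lipschitz functions of white noise, so Gaussian concentration [14] applies.

Next take $d=\chi-\chi^0$, center $\rho$ on a deep box, and set $\kappa=c_0/\ell$ with $c_0$ small. Then $\sum\rho^2\le C\ell^6$. The difference of gradients is $Ad+O(T\ell^{3/2})$, apart from boundary terms, where $\rho$ is negligible. The Poincaré inequality in small boxes and the constraints give

$$(\rho d,A\rho d)\ge c\ell^{-2}\big(\|\rho d\|^2-C\epsilon^2\ell^6\big).$$

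By (14) and (15), $\partial_t\|\rho d\|^2\le-c\ell^{-2}(\|\rho d\|^2-C\epsilon^2\ell^6)$. Stationarity forces $\|\rho d\|^2\le C\epsilon^2\ell^6$ almost surely. So $\chi$, and likewise $\chi'$, is within $C\epsilon$ of $\chi^0$ in root mean square on each deep box. Except with negligible probability, the whole segment from $\chi$ to $\chi'$ is therefore thermal.

Expanding (1), the Hessian of $\mathcal S$ is $A+TU+O(T^2\ell^2)$, where $\|U\|\le C\ell$ and

$$(u,Uu)=\tfrac12\sum_{\rm bonds}A_{ij}\sigma_i\sigma_j(\sigma_i\chi_i-\sigma_j\chi_j)^2(\sigma_iu_i-\sigma_ju_j)^2+\sum_i\sigma_i(\lambda-\tfrac12H_0\chi_i^2)u_i^2 .$$

For $u$ supported in $R$, write $u=u_0+u_1$, where $u_0$ is the projection on the zero modes in each deep box and vanishes elsewhere. Then $\|u_1\|^2\le C\ell^6(u,Au)$. In deep boxes this is (10). The other boxes are covered, with bounded overlap, by parallelepipeds of side $C\ell^3$, in each of which $u$ vanishes on a parallelepiped of comparable size, so (10) applies there too.

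For a thermal configuration, a deep box on which $u_0=\psi$ contributes to $(u_0,Uu_0)$, per site,

$$(\lambda+\tfrac12H_0G)[\sigma\psi^2]+g\sum_{\alpha<\alpha'}(\sigma_\alpha\psi_\alpha-\sigma_{\alpha'}\psi_{\alpha'})^2+O(\epsilon+\ell^{-1})|\psi|^2 .$$

Here we used $\sum_{\alpha<\alpha'}\sigma_\alpha\sigma_{\alpha'}(\sigma_\alpha\psi_\alpha-\sigma_{\alpha'}\psi_{\alpha'})^2=H_0[\sigma\psi^2]$. The error $\ell^{-1}$ comes from bonds crossing the faces. The main term is twice the quadratic part of (6), which is positive definite. For small $\epsilon$, therefore, $(u,Uu)\ge c\|u_0\|^2-C\ell^2\|u_1\|^2$. Since $T\ell^8\to0$, the Hessian is at least $cT$ at every good thermal configuration.

Now take $d=\chi-\chi'$, center $\rho$ on $\Omega$, and set $\kappa=T$. The difference of gradients is $\mathcal Md$, with $\mathcal M$ the Hessian averaged over the segment, plus boundary terms where $\rho\le Ce^{-TL/\ell}$ is negligible. Taking the stationary expectation of (14), and using (15), shows that the mean of $\|\rho d\|^2$ is negligible.

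Finally, resample the small boxes of $\Omega$ one after another in both copies, using maximal couplings. This preserves the marginals. Each step fails with probability at most a power of $\beta$ times the largest adjacent $|d_i|$. The copies then coincide on $\Omega$ except with negligible probability. ∎

To pass to infinite volume we use a disagreement exploration [17]. Take two states of the same type, possibly equal, and a cube of $(2n+1)^3$ cells. Sample the two exteriors independently. All further data are revealed in each copy according to its own conditional law, so the marginals remain correct.

Color the cells $1,\dots,8$ by the parities of their coordinates. To *process* a cell, first process recursively its unrevealed neighbors of lower color. Then reveal, in both copies, which cells within distance 2 are good. Last, reveal the spins of the cell with a maximal coupling. At this moment its revealed neighbors are exterior or of lower color.

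Suppose that all cells within distance 2 are good in both copies and that the revealed neighbors agree. Then both conditional laws are mixtures of the measures in Lemma 4, with $R$ the unrevealed part of the 27 cells. A disagreement in this situation, which we call an *accident*, has negligible conditional probability. Accidents are therefore rare.

Call a cell *discrepant* if it is exterior or if its revealed data differ between the copies. Process any unprocessed cell that equals or neighbors a discrepant cell, until none remains. The unprocessed region then has the same boundary spins and the same revealed constraints in both copies. Its two conditional laws coincide, and we sample it identically.

Each discrepant cell in the cube is within distance 10 of an earlier one. Unless it is within distance 9 of the exterior, following disagreements down through the colors leads, within distance 9, to an accident or to a cell that is not good in one copy. For large $n$, a disagreement in the central half of the cube thus produces a path of diameter at least $n/3$ that stays within distance 20 of such cells.

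Let $D$ be the 20-neighborhood of the accidents and of the exceptional cells of both copies. It is rare. Since both copies have type $\sigma$, all cells within distance 20 of the infinite component of its complement are good and free of accidents. The path therefore avoids this component, and (7) applies. For $F$ supported in the central half and $F'$ outside the cube, we obtain

$$|\langle FF'\rangle_1-\langle F\rangle_2\langle F'\rangle_1|\le Cn^3e^{-n/3}\|F\|_\infty\|F'\|_\infty ,$$

where the subscripts label the two states.

Setting $F'=1$ shows that there is only one state of each type. It is consequently invariant under $S^y\to-S^y$. The same inequality gives exponential decay on the scale $L$. States exist as limits of torus measures, and there are three types for $H_0=3$ and one for $H_0=9$. This proves (a) and completes the proof of the theorem.

These results establish at low temperature, for every ferromagnetic interplane coupling, the sequence of phases 7, 6, 9, 1 that Ref. [1] obtained numerically at $K=1$. They also account for the failure of molecular-field theory that was noted there. The width $H_{69}-H_{67}=12gT$ is set entirely by the correlation between transverse fluctuations on neighboring basal sites, which that theory neglects.

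The order of the transitions is not settled. The proof shows only that any jump of $m_\perp^2$ at the three low-temperature boundaries is $o(T)$, and it gives no numerical value for the range of $T$. The direct 1-6 transition occurs near $T_N$, where the present method has no small parameter, so the evidence that it is weakly first order remains numerical [1,2].
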